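\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\newcommand{\dd}{\mathrm d}
\newcommand{\HH}{\mathsf H}
\newcommand{\eor}{\hfill$\square$}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\eor\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}

\title{Sun's binomial harmonic sums via an odd integrand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhou's theorem on Legendre--Sun series, which settles and extends conjectures of Z.-W.\ Sun on sums of binomial coefficients and harmonic numbers. Both halves of the theorem follow from the vanishing of the integral of an odd function. The proof uses no differential equation, hypergeometric transformation, or connection formula. We then deduce Zhou's theorem on Ramanujan--Sun series.
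\end{abstract}

\maketitle

{\footnotesize\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Write $\HH_m^{(r)}:=\sum_{j=1}^m j^{-r}$ and $\HH_m:=\HH_m^{(1)}$ for harmonic numbers, $(a)_k$ for rising factorials, and $\psi:=\Gamma'/\Gamma$. Logarithms and powers take their principal values. Throughout this note we fix $\nu\in(-1,0)$ and put
\begin{equation}
a:=-\nu,\qquad b:=1+\nu,\qquad \kappa:=\Gamma(a)\Gamma(b)=\frac{\pi}{\sin(a\pi)},\qquad A_k:=\frac{(a)_k(b)_k}{(k!)^2}.
\end{equation}
For $t\in\mathbb C\smallsetminus[1,\infty)$, the Legendre function of degree $\nu$ is given by
\begin{equation}\label{eq:F}
F(t):=P_\nu(1-2t)=\int_0^1\dd\omega,\qquad \dd\omega:=\frac1\kappa\left[\frac{v(1-tv)}{1-v}\right]^{-a}\frac{\dd v}{1-v}.
\end{equation}
Its Taylor series is $\sum_{k\ge0}A_kt^k$. When $\nu\in\{-\frac12,-\frac13,-\frac14,-\frac16\}$, the number $A_k$ is a product of two binomial coefficients, up to a geometric factor.

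Sun \cite{Sun} conjectured many evaluations of such series with harmonic numbers inserted. Zhou's theorem on Legendre--Sun series \cite[Theorem 2.1]{Zhou} places a group of these conjectures in one-parameter families, such as
\begin{align}
\sum_{k=1}^\infty\binom{2k}k^2\frac{2\HH_{2k}-\HH_k}{16^k}\,t^k&=-\frac{P_{-1/2}(1-2t)}2\log(1-t),\label{eq:eg1}\\
\sum_{k=1}^\infty\binom{2k}k^2\frac{\HH_k}{16^k}\,t^k&=\frac{\pi P_{-1/2}(2t-1)}2-\frac{P_{-1/2}(1-2t)}2\log\frac{16(1-t)}t.\label{eq:eg2}
\end{align}
This theorem is our main subject. Zhou derives it from two parameter derivatives of ${}_2F_1$, obtained in \cite[Lemma 2.2.1]{AGF} following Frobenius and Zagier \cite{Zagier}. There one shows that the difference of the two sides solves Legendre's equation and stays bounded at both $t=0$ and $t=1$.

The family containing \eqref{eq:eg1} has other short proofs. Wei \cite[Theorem 2.1]{Wei} differentiates Euler's transformation, and the coefficientwise form occurs in Tauraso's work \cite{Tauraso}. The family containing \eqref{eq:eg2} is the harder one, because it joins the two singular points. Given the first family, it is equivalent to the logarithmic connection formula for ${}_2F_1$ \cite[(15.8.10)]{DLMF}. Quoting that formula would only move the difficulty. Its usual derivations take a confluent limit of the generic connection formula, or sum the double poles of a Mellin--Barnes integral.

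In \S\ref{sec:LS}, we obtain both families from a single contour integral. After a change of variable, $P_\nu(1-2t)$ and $P_\nu(2t-1)$ are the two halves of one integral along the positive real axis. Turned onto the imaginary axis, that integral is symmetric under inversion, and two natural logarithms are odd. So each of them integrates to zero, and these two relations are the theorem. We need only Cauchy's theorem, the beta integral, and the reflection and multiplication formulae for $\Gamma$.

In \S\ref{sec:RS}, we deduce Zhou's companion theorem on Ramanujan--Sun series \cite[Theorem 3.1]{Zhou}. The method of that section is not new. It is due to Guillera \cite{Guillera} and Au \cite{Au}, and its shortest version known to us is that of Cohen--Sun--Zhou \cite[\S2.1.1]{CSZ}, which quotes the logarithmic expansion of $P_\nu(2t-1)$. We supply that input from \S\ref{sec:LS} and trim the remaining computations. The further results in \cite[\S\S4--5]{Zhou} are not treated here.

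\section{Odd integrands and Legendre--Sun series}\label{sec:LS}

Define $h_k$ and $C>0$ by
\begin{equation}
h_k:=\psi(k+a)+\psi(k+b)-\psi(a)-\psi(b),\qquad \log C:=2\psi(1)-\psi(a)-\psi(b).
\end{equation}

\begin{theorem}[Legendre--Sun series]\label{thm:LS}
Let $\nu\in(-1,0)$.

\emph{(a)} If $|t|\le1$ and $t\ne1$, then
\begin{equation}\label{eq:a}
\sum_{k=1}^\infty A_kh_kt^k=-P_\nu(1-2t)\log(1-t).
\end{equation}

\emph{(b)} If $|t|\le1$ and $t\notin[-1,0]\cup\{1\}$, then
\begin{equation}\label{eq:b}
-\sum_{k=1}^\infty A_k\HH_kt^k=-\frac{\kappa P_\nu(2t-1)}2+\frac{P_\nu(1-2t)}2\log\frac{C(1-t)}t.
\end{equation}
At each $t\in[-1,0)$, the left-hand side of \eqref{eq:b} is the limit of the right-hand side, taken from either half-plane.
\end{theorem}

\begin{table}[ht]
\caption{Data for Theorem \ref{thm:LS}}\label{tab:LS}
\renewcommand{\arraystretch}{1.5}
$\begin{array}{c|cccl}\hline\hline
\nu&C&\kappa&C^kA_k&h_k\\\hline
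-\frac12&2^4&\pi&\binom{2k}k^2&4\HH_{2k}-2\HH_k\\
-\frac13&3^3&2\pi/\sqrt3&\binom{2k}k\binom{3k}k&3\HH_{3k}-\HH_k\\
-\frac14&2^6&\sqrt2\,\pi&\binom{2k}k\binom{4k}{2k}&4\HH_{4k}-2\HH_{2k}\\
-\frac16&2^43^3&2\pi&\binom{3k}k\binom{6k}{3k}&6\HH_{6k}-3\HH_{3k}-2\HH_{2k}+\HH_k\\\hline\hline
\end{array}$
\end{table}

\begin{remark}
Table \ref{tab:LS} turns \eqref{eq:a} and \eqref{eq:b} into the eight identities of \cite[Theorem 2.1]{Zhou}. To check the table, let $B(x)$ be the listed product of binomial coefficients, with $k$ replaced by a continuous variable $x$. Gauss's multiplication formula gives
\[
B(x)=C^x\,\frac{\Gamma(x+a)\Gamma(x+b)}{\kappa\,\Gamma(x+1)^2}
\]
with the listed $C$. The logarithmic derivative of $\binom{mx}{nx}$ at $x=k$ is $m\HH_{mk}-n\HH_{nk}-(m-n)\HH_{(m-n)k}$. Hence $B'(0)=0$, which identifies the listed $C$ with ours, and $h_k=2\HH_k+B'(k)/B(k)$ gives the last column.
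\end{remark}

The key step is in \S\ref{sub:odd}. In \S\ref{sub:proof}, we expand its outcome in powers of $t$.

\subsection{An odd integrand}\label{sub:odd}

\begin{lemma}[Two logarithmic moments]\label{lm:odd}
For $0<t<1$, put
\[
z:=\sqrt{\frac{1-t}t}\,\frac1{1-v},\qquad w:=\sqrt{t(1-t)}\,\frac v{1-tv}.
\]
Then
\begin{align}
\int_0^1\log z\,\dd\omega&=\frac\kappa2\big[\cos(a\pi)F(t)+F(1-t)\big],\label{eq:z}\\
\int_0^1\log w\,\dd\omega&=\frac\kappa2\big[\cos(a\pi)F(t)-F(1-t)\big].\label{eq:w}
\end{align}
\end{lemma}

\begin{proof}
Take $z$ as the variable, and write $z_0:=\sqrt{(1-t)/t}$. Substituting $v=1-z_0/z$, we find
\[
w=\frac{z-z_0}{1+z_0z},\qquad \kappa\,\dd\omega=g^{-a}\frac{\dd z}z,\qquad\text{where}\quad g:=\sqrt{t(1-t)}\left(z-\frac1z\right)+2t-1.
\]
On the positive axis, $g$ increases and vanishes at $z_0$. The substitution $(t,z)\mapsto(1-t,1/z)$ changes the sign of $g$. Therefore
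\begin{equation}\label{eq:halves}
\kappa F(t)=\int_{z_0}^\infty g^{-a}\frac{\dd z}z,\qquad \kappa F(1-t)=\int_0^{z_0}|g|^{-a}\frac{\dd z}z.
\end{equation}

Let $\varphi$ be either $z$ or $w$. Both $g$ and $\varphi$ map the upper half-plane into itself, so $g^{-a}$ and $\log(\varphi/i)$ are holomorphic there. The involution $z\mapsto-1/z$ fixes $g$ and sends $\varphi$ to $-1/\varphi$. Hence it changes the sign of $\log(\varphi/i)$. On the axis $z=iy$ it reads $y\mapsto1/y$, which preserves the measure $\dd y/y$. Consequently
\begin{equation}\label{eq:zero}
\int_0^{i\infty}\log\frac\varphi i\;g^{-a}\frac{\dd z}z=0.
\end{equation}

By Cauchy's theorem, we may turn the path onto the upper side of the positive real axis. Indeed, as $r\to\infty$, the quarter circles $|z|=r^{\pm1}$ contribute $O(r^{-a}\log r)$, and an indentation of radius $1/r$ at $z_0$ contributes $O(r^{a-1}\log r)$. The boundary values are
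\[
\log\frac\varphi i\;g^{-a}=
\begin{cases}
\big(\log\varphi-\frac{\pi i}2\big)\,g^{-a},&z>z_0,\\[3pt]
\big(\log|\varphi|\mp\frac{\pi i}2\big)\,e^{-a\pi i}|g|^{-a},&0<z<z_0,
\end{cases}
\]
with the upper sign for $\varphi=z$ and the lower sign for $\varphi=w$. Multiply \eqref{eq:zero} by $e^{a\pi i}/\kappa$ and take imaginary parts. The term with $\log|\varphi|$ on $(0,z_0)$ drops out, and \eqref{eq:halves} leaves
\[
\sin(a\pi)\int_0^1\log\varphi\,\dd\omega-\frac\pi2\cos(a\pi)F(t)\mp\frac\pi2F(1-t)=0.\qedhere
\]
\end{proof}

\begin{remark}
Relating Euler integrals over adjacent intervals by Cauchy's theorem is a classical device; see, for instance, \cite{Yoshida}. On the imaginary axis, $\int g^{-a}\,\dd z/z$ is an integral of Heine's type for a Legendre function of the second kind \cite[\S14.12]{DLMF}, whose symmetry is also classical. What we add is the pair of odd logarithms, which reach the logarithmic case without any limit in the parameters.
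\end{remark}

\subsection{Proof of Theorem \ref{thm:LS}}\label{sub:proof}

For $|t|<1$ and small $p,q$, the binomial series and the beta integral give
\[
\int_0^1\left(\frac v{1-tv}\right)^{p}\frac{\dd\omega}{(1-v)^{q}}=\frac1\kappa\sum_{k=0}^\infty\frac{(a+p)_k}{k!}\,\frac{\Gamma(k+b+p)\Gamma(a-q)}{\Gamma(k+1+p-q)}\,t^k,
\]
with locally uniform convergence in $(p,q)$. At the origin, this reads $F(t)=\sum_k A_kt^k$. Differentiating there in the directions $(0,1)$ and $(1,1)$, we get
\begin{align}
\int_0^1\log\frac1{1-v}\,\dd\omega&=\sum_{k=1}^\infty A_k\HH_kt^k+[\psi(1)-\psi(a)]F(t),\label{eq:m1}\\
\int_0^1\log\frac v{(1-v)(1-tv)}\,\dd\omega&=\sum_{k=1}^\infty A_kh_kt^k+[\psi(b)-\psi(a)]F(t).\label{eq:m2}
\end{align}
Let $0<t<1$, and recall that $\psi(b)-\psi(a)=\pi\cot(a\pi)=\kappa\cos(a\pi)$. Inserting \eqref{eq:m1} into \eqref{eq:z} yields
\[
\sum_{k=1}^\infty A_k\HH_kt^k+\left[\frac12\log\frac{1-t}t+\psi(1)-\frac{\psi(a)+\psi(b)}2\right]F(t)=\frac\kappa2F(1-t),
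\]
which is \eqref{eq:b}. Next, $zw=\frac{(1-t)v}{(1-v)(1-tv)}$, so inserting \eqref{eq:m2} into the sum of \eqref{eq:z} and \eqref{eq:w} yields
\[
F(t)\log(1-t)+\sum_{k=1}^\infty A_kh_kt^k+\kappa\cos(a\pi)F(t)=\kappa\cos(a\pi)F(t),
\]
which is \eqref{eq:a}.

It remains to enlarge the range of $t$. The integrals in \eqref{eq:m1} and \eqref{eq:m2} continue both series holomorphically to $\mathbb C\smallsetminus[1,\infty)$. For these continuations, the identity theorem extends \eqref{eq:a} to that whole domain, and \eqref{eq:b} to the part of it off $(-\infty,0]$. The left-hand side of \eqref{eq:b} is continuous across the negative axis, which proves the assertion about limits.

On the unit circle, the series converge to their continuations by the following standard fact.
\begin{itemize}
\item[$(*)$] If $e_k\to0$ and $\sum_k|e_{k+1}-e_k|<\infty$, then $\sum_k e_kt^k$ converges and is continuous for $|t|\le1$, $t\ne1$.
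\end{itemize}
(Multiply the partial sums by $1-t$.) Since $A_{k+1}/A_k=1-k^{-1}+O(k^{-2})$, the sequences $A_k\HH_k$ and $A_kh_k$ are $O(k^{-1}\log k)$, with differences $O(k^{-2}\log k)$. So $(*)$ applies, and the proof is complete.\qed

\section{Frobenius deformations and Ramanujan--Sun series}\label{sec:RS}

Put $\xi:=1-2t$, $u:=t(1-t)$, $X:=u/C$, and $\tau:=iP_\nu(-\xi)/P_\nu(\xi)$. The Legendre--Ramanujan function of \cite[\S3]{Zhou} is
\begin{equation}\label{eq:R}
\begin{split}
R_\nu(\xi):={}&(1-\xi^2)\frac{\dd}{\dd\xi}\log\big[P_\nu(\xi)P_\nu(-\xi)\big]\\
&-\frac{\sin(\nu\pi)}\pi\left\{\frac1{[P_\nu(\xi)]^2\I\tau}-\frac1{[P_\nu(-\xi)]^2\I(-1/\tau)}\right\}.
\end{split}
\end{equation}
For $t<0$, we read $\tau$, $R_\nu(\xi)$, and $\log X$ as limits from $\I t>0$. Define $s_k$, $c_k$, and $d_k$ by
\begin{equation}\label{eq:s}
s_k(x):=4^k\frac{(\frac12+x)_k(a+x)_k(b+x)_k}{[(1+x)_k]^3}=s_k\exp\left[c_kx+d_k\frac{x^2}2+O(x^3)\right],
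\end{equation}
so that $s_k=\binom{2k}kA_k$.

\begin{theorem}[Ramanujan--Sun series]\label{thm:RS}
Suppose that $0<|4t(1-t)|\le1$, $\R t\le\frac12$, and $t\ne\frac12$. Then $\I\tau>0$. With
\[
\alpha:=2(2t-1),\qquad\beta:=-R_\nu(1-2t),\qquad\Lambda:=\frac{2\sin(\nu\pi)}{\pi\I\tau},
\]
we have
\begin{align}
\sum_{k=0}^\infty s_k(\alpha k+\beta)u^k&=\Lambda,\label{eq:R0}\\
\sum_{k=0}^\infty s_k\big[(\alpha k+\beta)c_k+\alpha\big]u^k&=-\Lambda\log X-2i\frac{\R\tau}{\I\tau},\label{eq:R1}\\
\sum_{k=0}^\infty s_k\big[(\alpha k+\beta)(c_k^2+d_k)+2\alpha c_k\big]u^k&=\Lambda\log^2X+4i\frac{\R\tau}{\I\tau}\log X-\frac{2\pi|\tau|^2}{\sin(\nu\pi)\I\tau}.\label{eq:R2}
\end{align}
\end{theorem}

\begin{table}[ht]
\caption{Data for Theorem \ref{thm:RS}}\label{tab:RS}
\renewcommand{\arraystretch}{1.5}
$\begin{array}{c|cll}\hline\hline
\nu&C^ks_k&c_k&d_k\\\hline
-\frac12&\binom{2k}k^3&6\HH_{2k}-6\HH_k&-12\HH^{(2)}_{2k}+6\HH^{(2)}_k\\
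-\frac13&\binom{2k}k^2\binom{3k}k&3\HH_{3k}+2\HH_{2k}-5\HH_k&-9\HH^{(2)}_{3k}-4\HH^{(2)}_{2k}+5\HH^{(2)}_k\\
-\frac14&\binom{2k}k^2\binom{4k}{2k}&4\HH_{4k}-4\HH_k&-16\HH^{(2)}_{4k}+4\HH^{(2)}_k\\
-\frac16&\binom{2k}k\binom{3k}k\binom{6k}{3k}&6\HH_{6k}-3\HH_{3k}-3\HH_k&-36\HH^{(2)}_{6k}+9\HH^{(2)}_{3k}+3\HH^{(2)}_k\\\hline\hline
\end{array}$
\end{table}

\begin{remark}
Since $s_ku^k=C^ks_kX^k$, Table \ref{tab:RS} recovers \cite[Theorem 3.1]{Zhou}. To check the table, note that $C^ks_k(x)=S(k+x)/S(x)$ for $S(x):=\binom{2x}xB(x)$. Each factor $\Gamma(mx+1)$ of $S$ contributes $m\HH_{mk}$ to $c_k$ and $-m^2\HH_{mk}^{(2)}$ to $d_k$.
\end{remark}

\begin{remark}
We have corrected two slips in the arXiv statement of \cite[Theorem 3.1]{Zhou}. First, $t=\frac12$ must be excluded. There $\alpha=0$, and $\beta=0$ because $R_\nu$ is odd, so \eqref{eq:R0} would read $0=2\sin(\nu\pi)/\pi$. Second, the term $2\alpha c_k$ in \eqref{eq:R2} is printed there as $2\alpha d_k$. Zhou's derivation and worked example both use $c_k$.
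\end{remark}

\begin{remark}
The identity in \S\ref{sub:Frob} is Guillera's \cite{Guillera}, and we fix its constants by comparing polynomials in a logarithm, as in \cite{CSZ}. We know Au's argument \cite{Au} through the account in \cite{Zhou}. The savings here are modest. Normalizing by $s_0(x)=1$ removes the trigamma evaluations of \cite{CSZ}, and one scalar formula in \S\ref{sub:RS} replaces the three-row identity used in \cite{CSZ,Zhou}. We also cover the boundary $|4u|=1$.
\end{remark}

\subsection{The deformed series}\label{sub:Frob}

Write $D:=u\,\dd/\dd t$ and $\ell:=i\kappa\tau=-\kappa F(1-t)/F(t)$. Our only input from Theorem \ref{thm:LS} is \eqref{eq:b}, in the form
\begin{equation}\label{eq:ell}
\ell-\log X=-2\log(1-t)-\frac2{F(t)}\sum_{k=1}^\infty A_k\HH_kt^k.
\end{equation}
The right-hand side is holomorphic at $t=0$ and vanishes there.

\begin{lemma}[Frobenius deformation]\label{lm:Frob}
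For $0<t<\frac12$, we have $F^2D\ell=1$ and
\begin{equation}\label{eq:Y}
Y:=X^x\sum_{k=0}^\infty s_k(x)u^k\equiv F^2e^{x\ell}\pmod{x^3},
\end{equation}
where $Y$ is expanded termwise in powers of $x$.
\end{lemma}

\begin{proof}
The recursion $(k+1)^2A_{k+1}=[k(k+1)+ab]A_k$ says that $F$ solves $D^2f=ab\,uf$. By symmetry, so does $F(1-t)=-F\ell/\kappa$. Hence the Wro\'nskian $F^2D\ell$ is constant, and it equals $1$ by \eqref{eq:ell}.

A product $y=f_1f_2$ of two solutions satisfies $D^2y-2ab\,uy=2\,Df_1\,Df_2$, and $D(Df_1\,Df_2)=ab\,uDy$. So it solves Appell's equation \cite{Appell}
\[
My:=D(D^2y-2ab\,uy)-2ab\,uDy=0.
\]
This equation has order three, so its solutions are the functions $F^2p(\ell)$, where $p$ is a polynomial of degree at most $2$.

From $Du^x=x\xi u^x$ and $D^2u^x=x^2u^x-2x(2x+1)u^{x+1}$, we get
\[
Mu^x=\xi\big[x^3u^x-2(2x+1)(x+a)(x+b)u^{x+1}\big].
\]
By \eqref{eq:s}, the series for $MY$ telescopes to $\xi x^3X^x$. Thus $\partial_x^jY|_{x=0}=F^2p_j(\ell)$ for $j\in\{0,1,2\}$ and some polynomials $p_j$. As $t\to0^+$, the left-hand side is $\log^jX+O(t|\log t|^j)$. By \eqref{eq:ell}, we then have $p_j(\ell)-\ell^j\to0$ while $\ell\to-\infty$. Hence $p_j(\ell)=\ell^j$.
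\end{proof}

\subsection{Proof of Theorem \ref{thm:RS}}\label{sub:RS}

We first check that the denominators do not vanish. As $A_k$ is symmetric in $a$ and $b$, we may assume $a\le\frac12$, and by conjugation we may assume $\I t\ge0$. For $\I t>0$, the angles $\theta:=\arg t$ and $\theta':=-\arg(1-t)$ satisfy $\theta+\theta'<\pi$. By \eqref{eq:F}, the numbers $F(t)$ and $F(1-t)$ are nonzero, with arguments in $[0,a\theta']$ and $[-a\theta,0]$ respectively. So $\I\tau=\R[F(1-t)/F(t)]>0$. For real $t$ in our range, $F(t)>0$. The integrand of $F(1-t)$ then has argument $0$ near $v=0$, and argument $0$ or $-a\pi$ elsewhere, so the conclusion is the same.

The map $t\mapsto4u$ carries the range of $t$ in the theorem homeomorphically onto the closed unit disc with $0$ and $1$ removed. The identities of Lemma \ref{lm:Frob} continue analytically to the part where $|4u|<1$ and $u\notin(-\infty,0]$. We work there first.

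Substitute $(1-\xi^2)\,\dd/\dd\xi=-2D$, $F(1-t)=-F\ell/\kappa$, and $D\ell=F^{-2}$ into \eqref{eq:R}. This gives
\[
R_\nu(\xi)=-\frac{4DF}F-\frac2{F^2\ell}+\frac{\bar\ell-\ell}{F^2\ell\R\ell}=-\frac{4DF}F-\frac2{F^2\R\ell}.
\]
Apply the operator $-2D-R_\nu(\xi)$ to \eqref{eq:Y}. It multiplies $u^kX^x$ by $\alpha(k+x)+\beta$, and it sends $F^2e^{x\ell}$ to $(2/\R\ell-2x)e^{x\ell}$. After division by $X^x$, we obtain
\begin{equation}\label{eq:master}
\sum_{k=0}^\infty s_k(x)\big[\alpha(k+x)+\beta\big]u^k\equiv\frac2{\R\ell}(1-x\R\ell)\,e^{x(\ell-\log X)}\pmod{x^3}.
\end{equation}
Here $\R\ell=-\kappa\I\tau$ and $\I\ell=\kappa\R\tau$. So the right-hand side is congruent to
\[
\Lambda\left\{1+\mu x+\big[\mu^2-\kappa^2(\I\tau)^2\big]\frac{x^2}2\right\},\qquad\mu:=i\kappa\R\tau-\log X.
\]
Since $\kappa\Lambda=-2/\I\tau$, the coefficients of $1$, $x$, and $x^2/2$ in \eqref{eq:master} are \eqref{eq:R0}, \eqref{eq:R1}, and \eqref{eq:R2}.

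Finally, \eqref{eq:s} shows that $s_{k+1}/(4s_k)=1-\frac3{2k}+O(k^{-2})$, and that $c_{k+1}-c_k$ and $d_{k+1}-d_k$ are $O(k^{-2})$. For fixed $\alpha$ and $\beta$, the coefficients of $(4u)^k$ in all three series are therefore $O(k^{-1/2})$, with differences $O(k^{-3/2})$. The series are linear in $\alpha$ and $\beta$, so $(*)$ shows that they converge and are continuous throughout the stated range. Passing to the limit, from $\I t>0$ when $t<0$, proves the theorem at the remaining points.\qed

\begin{thebibliography}{99}

\bibitem{Appell}
P.~Appell.
\newblock M\'emoire sur les \'equations diff\'erentielles lin\'eaires.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 10:391--424, 1881.

\bibitem{Au}
K.~C. Au.
\newblock Answer to MathOverflow Question 436205.
\newblock \url{https://mathoverflow.net/questions/436205/}.

\bibitem{CSZ}
H.~Cohen, Z.-W. Sun, and Y.~Zhou.
\newblock Frobenius deformations of Ramanujan's $\frac1\pi$-series.
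\newblock \url{arXiv:2612.48920}, 2026.

\bibitem{Guillera}
J.~Guillera.
\newblock A matrix form of Ramanujan-type series for $1/\pi$.
\newblock \url{arXiv:0907.1547}, 2009.

\bibitem{DLMF}
{\em NIST Digital Library of Mathematical Functions}.
\newblock \url{https://dlmf.nist.gov/}.

\bibitem{Sun}
Z.-W. Sun.
\newblock Series with summands involving harmonic numbers.
\newblock In {\em Combinatorial and Additive Number Theory VI}. Springer, Cham, 2025.
\newblock \url{arXiv:2210.07238}.

\bibitem{Tauraso}
R.~Tauraso.
\newblock Supercongruences for a truncated hypergeometric series.
\newblock \url{arXiv:1007.3852}, 2010.

\bibitem{Wei}
C.~Wei.
\newblock On some conjectural series containing binomial coefficients and harmonic numbers.
\newblock \url{arXiv:2306.02641}, 2023.

\bibitem{Yoshida}
M.~Yoshida.
\newblock {\em Hypergeometric Functions, My Love}.
\newblock Vieweg, Braunschweig, 1997.

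\bibitem{Zagier}
D.~Zagier.
\newblock A modular identity arising from mirror symmetry.
\newblock In {\em Integrable Systems and Algebraic Geometry}, pages 477--480. World Scientific, Singapore, 1998.

\bibitem{AGF}
Y.~Zhou.
\newblock Kontsevich--Zagier integrals for automorphic Green's functions. II.
\newblock {\em Ramanujan J.}, 42(3):623--688, 2017.

\bibitem{Zhou}
Y.~Zhou.
\newblock Notes on certain binomial harmonic sums of Sun's type.
\newblock {\em Ramanujan J.}, 69:83, 2026.
\newblock \url{arXiv:2503.05599}.

\end{thebibliography}
\end{document}
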